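# Exact yields and the range of Landau-Zener universality in the Feshbach association of Bose-condensed atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conversion of Bose-condensed atoms into molecules by a linear magnetic field ramp across a Feshbach resonance. We use the complete two channel $N$-body Hamiltonian in three dimensions, with all atomic and molecular modes. We prove that the probability of producing no molecule is exactly of Landau-Zener form, for any atom number, trap, ramp speed and resonance width. This gives the yield of three atoms in closed form, whatever their Efimov spectrum. It also fixes two coefficients in the virial expansion of the conversion efficiency, $\eta=\Lambda-\Lambda^2+c_3\Lambda^3+\dots$, where $\Lambda$ is $2\pi$ times the Landau-Zener coefficient. Universality extends no further. The yield of four atoms depends on other parameters, and we derive the leading corrections to the value $c_3=13/12$ of the known solvable models. We also obtain in closed form the leading fraction of atoms ejected from the condensate without being bound.

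## I. Introduction

Linear magnetic field ramps are a standard way of making molecules from atomic condensates [1,2]. Góral, Köhler, Gardiner, Tiesinga and Julienne [3] compared several approximate theories of this process numerically. They found nearly the same conversion efficiency in all of them, controlled by the Landau-Zener coefficient of Mies *et al.* [4]. With $\hbar=1$,

$$
\delta_{\rm LZ}=\frac{4\pi(N-1)\,|a_{\rm bg}\Delta B|}{m\mathcal V\,|\dot B|},\qquad \Lambda\equiv2\pi\delta_{\rm LZ}. \tag{1}
$$

Here $N$ atoms of mass $m$ occupy the volume $\mathcal V$, $a_{\rm bg}$ is the background scattering length, and $\Delta B$ is the resonance width.

Later work analysed models with a single molecular mode, first asymptotically [5] and then exactly [6,7]. The most general of these solutions for bosonic atoms is that of Malla *et al.* [7], in which one molecular mode couples equally to many atom pair modes. At large $N$ it gives the converted fraction

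$$
\eta_0=1-\frac{\ln(2-e^{-\Lambda})}{\Lambda}=\Lambda-\Lambda^2+\frac{13}{12}\Lambda^3-\dots \tag{2}
$$

This model is intended for narrow resonances. It has no molecules of nonzero momentum and no background interactions. In particular, it omits the exchange of an atom between a molecule and the gas, which produces the Efimov effect at a broad resonance. The approximations compared in Ref. [3] omit this exchange too. Their agreement therefore does not establish that the actual many-body problem is universal.

In this paper we determine how far the universality holds for the complete Hamiltonian. The first two terms of Eq. (2) turn out to be exact at every resonance width, and the third is not.

Our main tool is a survival law. For finite matrices it is the formula of Brundobler and Elser [8], combined with the no-go rule of multistate Landau-Zener theory [9,10]. The idea of deriving these by continuation to complex times is due to Refs. [9,10], and a related law is known for a qubit coupled to a bath [11]. We give a proof that covers the unbounded Hamiltonian of a gas, and use it to solve the three-body association problem. Earlier second order results for Fermi gases [12] were perturbative in the interchannel coupling, whereas our second coefficient holds to all orders in it.

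Section II proves the survival law and gives the exact few-body yields. Section III treats the efficiency of a condensate, identifies the leading nonuniversal terms, and compares with earlier approaches. Section IV contains our conclusions. The appendix derives the three- and four-body amplitudes used in Section III.

## II. Exact results for the association of $N$ atoms

### A. Two channel many-body Hamiltonian

Let $M$ count the pairs in the closed channel. Their energy decreases at the rate $\beta=\mu|\dot B|>0$, where $\mu=dE_{\rm res}/dB$ is the slope of the resonance. The Hamiltonian is

$$
H(t)=H_0-\beta tM+W+W^\dagger, \tag{3}
$$

$$
W=\frac1{\sqrt2}\int d\mathbf R\,d\mathbf r\;w(r)\,
\hat\psi_{\rm m}^\dagger(\mathbf R)\,
\hat\psi\!\left(\mathbf R+\tfrac{\mathbf r}2\right)
\hat\psi\!\left(\mathbf R-\tfrac{\mathbf r}2\right). \tag{4}
$$

The self-adjoint operator $H_0$ commutes with $M$. It contains the kinetic energies, the trap, and the atom-atom, atom-molecule and molecule-molecule interactions. The function $w$ is the product of the interchannel potential and the resonance wave function. The molecular yield is $\langle M\rangle$ at $t\to+\infty$.

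We fix the total atom number $N$ and make three assumptions.

1. The function $w$ is square integrable, so that $W$ is bounded.
2. In the sector $M=0$, the operator $H_0$ has a nondegenerate ground state $\Psi$ with a gap $\Delta>0$. We set its energy to zero. This is the initial state.
3. The operators $W$ and $W^\dagger$ preserve the domains of $H_0$ and $H_0^2$. This holds, for example, for smooth potentials and a smooth $w$ in a periodic box.

No parameter is assumed small. As usual, identifying $\Psi$ with the atomic gas requires a background potential without bound states.

We define

$$
\delta_N=\|W\Psi\|^2/\beta. \tag{5}
$$

If the open channel is noninteracting, all atoms in $\Psi$ occupy one orbital $\varphi$, and Eq. (4) gives

$$
2\pi\delta_N=\binom N2\lambda,\qquad \lambda=\frac{2\pi g_{\rm res}^2}{\beta\mathcal V},\qquad g_{\rm res}=\int d\mathbf r\,w(r). \tag{6}
$$

In a trap that is wide compared with the range of $w$, the factor $1/\mathcal V$ stands for $\int|\varphi|^4$. The coupling is related to the residue of the scattering length by $g_{\rm res}^2=4\pi\mu|a_{\rm bg}\Delta B|/m$ [3]. Hence $(N-1)\lambda=\Lambda$.

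### B. Survival of the atomic ground state

Let $\Pi_0$ project onto $M=0$, and put $\Pi_+=1-\Pi_0$ and $Q=\Pi_0-|\Psi\rangle\langle\Psi|$. In this subsection we write $\delta$ for $\delta_N$.

#### 1. The solution at complex times

We first construct an approximate solution for large $|t|$. With $v=W\Psi$, define

$$
\chi(t)=(-t)^{-i\delta}\left(\Psi+\frac{u_1}{t}+\frac{u_2}{t^2}\right), \tag{7}
$$

$$
u_1=\frac{v-H_0^{-1}QW^\dagger v}{\beta},\qquad
u_2=\frac1{\beta M}\,\Pi_+(H_0+W+W^\dagger)u_1 .
$$

The power is the principal branch. By assumptions 2 and 3, $\chi$ lies in the domain of $H_0$.

Apply $i\partial_t-H(t)$ to Eq. (7) and remove the common power. The term of order $t^0$ is $\beta Mu_1-v$, which vanishes. The coefficient of $1/t$ is

$$
\delta\,\Psi+\beta Mu_2-(H_0+W+W^\dagger)u_1 .
$$

Its $\Pi_+$ part vanishes by the choice of $u_2$. Its $\Pi_0$ part equals $(\delta-\|v\|^2/\beta)\Psi=0$. Therefore

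$$
\big\|[i\partial_t-H(t)]\chi(t)\big\|\le C|t|^{-2} \tag{8}
$$

for $|t|\ge1$ in either half plane.

Next let $U(t,t-R)$ be the propagator along a horizontal line in the half plane ${\rm Im}\,t\ge0$. Since $H(t)-H_0$ is bounded, its Dyson series converges and is analytic in $t$. The anti-Hermitian part of $H(t)$ is $-i\beta({\rm Im}\,t)M$, which only removes probability. Thus $\|U\|\le1$. We set

$$
\psi(t)=\lim_{R\to\infty}U(t,t-R)\,\chi(t-R). \tag{9}
$$

By Eq. (8), the $R$ derivative of the right hand side has norm at most $C|t-R|^{-2}$. The limit therefore exists locally uniformly.

It follows that $\psi$ is analytic for ${\rm Im}\,t>0$, continuous up to the real axis, and a solution of the Schrödinger equation. Since $\|\chi(t-R)\|\to1$, it also obeys

$$
\|\psi(t)\|\le1\qquad({\rm Im}\,t\ge0). \tag{10}
$$

On the real axis $\psi$ is the physical state. A gas prepared in $\Psi$ at time $t_i$ differs from it, up to a constant phase, by $O(1/|t_i|)$ in norm at all later times.

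#### 2. Survival amplitude

Consider the function

$$
F(t)=\langle\chi(\bar t\,),\psi(t)\rangle
=(-t)^{i\delta}\left[\langle\Psi,\psi(t)\rangle+O(1/|t|)\right],
$$

which is analytic in the upper half plane. Because $H(t)^\dagger=H(\bar t\,)$, its derivative is, up to a phase, the overlap of $\psi(t)$ with the remainder in Eq. (8) evaluated at $\bar t$. By Eq. (10), $|F'(t)|\le C|t|^{-2}$.

Integration along a semicircle of radius $R$ gives $F(R)-F(-R)=O(1/R)$. By construction $F(-R)\to1$. At the other end of the semicircle $\arg(-t)=-\pi$, so $|(-t)^{i\delta}|=e^{\pi\delta}$. We conclude that

$$
\lim_{t\to+\infty}|\langle\Psi,\psi(t)\rangle|=e^{-\pi\delta}. \tag{11}
$$

#### 3. Absence of excitations without molecules

The $Q$ component of the Schrödinger equation, read along a vertical line, is

$$
\frac{d}{d\tau}\left[e^{-\tau H_0}Q\psi(t+i\tau)\right]=e^{-\tau H_0}QW^\dagger\Pi_+\psi(t+i\tau).
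$$

The bracket has norm at most $e^{-\Delta\tau}$. Integrating over $\tau>0$ gives

$$
\|Q\psi(t)\|\le\|W\|\int_0^\infty d\tau\,e^{-\Delta\tau}\,\|\Pi_+\psi(t+i\tau)\|. \tag{12}
$$

On the horizontal line at height $\tau>0$, the norm decreases according to $\partial_t\|\psi\|^2=-2\beta\tau\langle\psi,M\psi\rangle$. Hence

$$
\int_{-\infty}^\infty dt\,\|\Pi_+\psi(t+i\tau)\|^2\le\frac1{2\beta\tau}.
$$

Cauchy's estimate and Eq. (10) give $\|\psi'(t+i\tau)\|\le1/\tau$. A square integrable function with a bounded derivative tends to zero at infinity, so $\Pi_+\psi(t+i\tau)\to0$ as $t\to+\infty$. Dominated convergence in Eq. (12) now yields $Q\psi(t)\to0$.

Together with Eq. (11), this proves the survival law. **For every Hamiltonian satisfying assumptions 1–3, the probability that no molecule is produced is**

$$
P_0=e^{-2\pi\delta_N}, \tag{13}
$$

**and in that event the gas returns to its ground state.**

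For an initially ideal condensate, $P_0=e^{-N\Lambda/2}$ at every $N$ and every ramp speed. Neither the dynamics in the sectors $M\ge1$ nor the shape of $w$ enters this formula. It therefore also holds in any zero range limit taken at fixed $g_{\rm res}$.

### C. Yield of two and three atoms

Two or three atoms can form at most one molecule, so Eq. (13) determines their yield completely:

$$
\langle M\rangle_N=1-e^{-2\pi\delta_N}\qquad(N=2,3). \tag{14}
$$

For a noninteracting open channel, with $q=e^{-\lambda}$, this becomes

$$
\langle M\rangle_2=1-q,\qquad \langle M\rangle_3=1-q^3. \tag{15}
$$

The first formula is the Demkov-Osherov result [13] used in Ref. [3]. The second is the exact yield of a strongly interacting three-body problem. During the ramp the atoms may pass through Efimov states, and the molecule may scatter off the third atom or remain bound to it. These processes determine the final state of the products. They have no influence on the number of molecules.

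## III. Association of molecules in a Bose-Einstein condensate

### A. Virial expansion of the conversion efficiency

We define the connected $k$-atom contributions $m_k$ in the usual way, by

$$
\langle M\rangle_N=\sum_{k=2}^N\binom Nk m_k . \tag{16}
$$

For an initially ideal condensate, Eq. (15) gives

$$
m_2=1-q,\qquad m_3=(1-q^3)-3(1-q)=-(1-q)^2(2+q). \tag{17}
$$

In a uniform gas a connected process of $k$ atoms scales as $\mathcal V^{1-k}$, and $\lambda\propto1/\mathcal V$. The efficiency $\eta=2\langle M\rangle/N$ thus has the virial expansion

$$
\eta=\sum_{j\ge1}c_j\Lambda^j,\qquad
c_j=\lim_{\mathcal V\to\infty}\frac{2\,m_{j+1}}{(j+1)!\,\lambda^j}. \tag{18}
$$

This is an expansion in the density at fixed coupling and ramp speed. Its use in the thermodynamic limit rests on the standard linked cluster property, and we do not prove convergence of the series. The coefficients $c_1$ and $c_2$, however, follow from Eq. (17) without approximation. Since $m_2\sim\lambda$ and $m_3\sim-3\lambda^2$,

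$$
\boxed{\;\eta=\Lambda-\Lambda^2+O(\Lambda^3)\;} \tag{19}
$$

**for any resonance width and any atom-molecule and molecule-molecule interactions.**

The whole distribution of the molecule number is universal to this order. The connected parts of $\ln\langle z^M\rangle$ for two and three atoms are

$$
\ell_2=\ln[1+(1-q)(z-1)],\qquad \ell_3=\ln[1+(1-q^3)(z-1)]-3\ell_2 .
$$

Their leading terms are $\lambda(z-1)$ and $-3\lambda^2z(z-1)$, so

$$
N^{-1}\ln\langle z^M\rangle=\tfrac12(z-1)(\Lambda-z\Lambda^2)+O(\Lambda^3). \tag{20}
$$

In particular, the ratio of the variance to the mean is $1-2\Lambda+O(\Lambda^2)$.

Interactions in the open channel can be included by applying Eq. (16) to the difference $\langle M\rangle_N-2\pi\delta_N$. With $\lambda_N=2\pi\delta_N$, Eq. (14) shows that its connected three-atom part is $-(\lambda_3^2-3\lambda_2^2)/2$ to leading order. In a large volume the three pairs contribute equally and independently to $\delta_3$, so $\lambda_3/\lambda_2\to3$, and this part is again $-3\lambda_2^2$. Through three-body order, the only change in Eq. (19) is therefore the replacement of $\Lambda$ by the static ground state quantity $4\pi\delta_N/N$.

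### B. Atoms ejected from the condensate

The simplicity of Eq. (19) does not mean that three-body collisions are absent at second order. To show this we consider a uniform gas with zero range coupling. We introduce the range parameter $R^*$ of the resonance [14], a wave number set by the ramp, and their dimensionless combination:

$$
R^*=\frac{4\pi}{m^2g_{\rm res}^2},\qquad k_\beta=(m^2\beta)^{1/4},\qquad \gamma=\frac1{k_\beta R^*}. \tag{21}
$$

The resonance is effectively narrow for $\gamma\ll1$ and broad for $\gamma\gg1$.

A molecule at rest can dissociate virtually, and one fragment can bind a condensate atom. The result is a molecule of momentum $\mathbf k$ and a free atom of momentum $-\mathbf k$. In the absence of background interactions, the appendix gives the fraction of atoms ejected in this way as

$$
\frac{N_{\rm ej}}N=\frac{2\,(4/3)^{3/4}\,\Gamma(3/4)}{3\pi\sin(3\pi/8)}\,\gamma\Lambda^2\approx0.349\,\gamma\Lambda^2, \tag{22}
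$$

to leading order in $\gamma$ and $\Lambda$. An equal number of molecules ends up outside the molecular condensate.

The remnant condensate fraction is $1-\eta-N_{\rm ej}/N$. It thus depends on $\gamma$ at order $\Lambda^2$, although the molecule number does not.

### C. The third coefficient

Four atoms can form two molecules. Their yield is $\langle M\rangle_4=1-P_0+P_2$, and the survival law leaves $P_2$ undetermined.

Suppose first that only molecules at rest are retained and that there are no background interactions. By Ref. [7], the probabilities then equal those of the model with one atomic and one molecular mode. For $N=4$ that model is the three level Landau-Zener problem [15], with

$$
P_2^{(0)}=(1-q)(1-q^3). \tag{23}
$$

Equations (15), (16) and (23) give $m_4=4-7q+3q^3+q^4-q^6\sim13\lambda^3$. This reproduces $c_3=13/12$ in Eq. (2).

Moving molecules first change $P_2$ at order $\lambda^4$. The appendix gives

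$$
P_2-P_2^{(0)}=\frac{12\lambda^4}{\pi^3}\sum_{\mathbf k\ne0}T\!\left(k^2/k_\beta^2\right)+O(\lambda^5), \tag{24}
$$

where $T$ is the explicit function in Eq. (A6). It behaves as

$$
T(\epsilon)=\tfrac43\sqrt{2\pi}\;\epsilon^{-3}+O(\epsilon^{-4}) \tag{25}
$$

at large $\epsilon$, and grows at most as $\ln^2\epsilon$ at small $\epsilon$.

In a box much smaller than $1/k_\beta$, every term of the sum is positive and depends on the box size. **The yield of four atoms is therefore not a function of the Landau-Zener coefficient alone, even without background interactions.** The restriction to $N\le3$ in Eq. (14) is sharp.

We also include weak contact interactions with strengths $U_{\rm aa}=4\pi a_{\rm bg}/m$, $U_{\rm am}$ and $U_{\rm mm}$. At leading order they enter only through

$$
U=U_{\rm mm}-4U_{\rm am}+4U_{\rm aa},\qquad a_U=\frac{mU}{16\pi}.
$$

Adding the two leading corrections in the infinite gas, we obtain

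$$
c_3\simeq\frac{13}{12}+\frac{2J}{\pi^3}\,\frac1{k_\beta R^*}+\frac{a_UR^*k_\beta^2}{\sqrt{2\pi^3}},
\qquad J=\int_0^\infty d\epsilon\,\sqrt\epsilon\;T(\epsilon). \tag{26}
$$

This is a perturbative result, valid when $\gamma$ and $|a_U|R^*k_\beta^2$ are small. The constant $J$ is finite by the limits of $T$ given above. We have not reduced it to closed form. The last term of Eq. (26) already shows that $c_3$ is not universal in the infinite gas.

### D. Comparison between different approaches

The exponential Landau-Zener estimate $1-e^{-\Lambda}$ has $c_2=-1/2$. It is therefore incorrect at second order for every resonance. The single molecular mode formula (2) has the correct $c_1$ and $c_2$, even at broad resonances, where its derivation does not apply. Its third coefficient is a limiting value, reached when both corrections in Eq. (26) vanish.

Reference [3] reported a very weak dependence of the efficiency on the parameter $k_{\rm eff}=(\mu\Delta B)^2/\beta$. With $U_{\rm am}=U_{\rm mm}=0$, as in its two level model, the last term of Eq. (26) equals $(2\pi^3k_{\rm eff})^{-1/2}$. The $^{87}$Rb parameters of that paper and a ramp speed of $0.1$ mT/ms give $k_{\rm eff}\approx950$. The shift of $c_3$ is then only about $0.004$, in line with that observation.

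The same parameters give $\gamma\approx2.4$, so an expansion in the interchannel coupling is not justified there. Equation (19) requires no such expansion.

In a uniform gas, all the approaches of Refs. [3,7] contain only pairs with zero total momentum. None of them describes the ejected atoms of Eq. (22) or the correction in Eq. (24).

Finally, our results refer to ramps that begin and end asymptotically far from the resonance. In a trap, Eq. (15) holds with the mean density of the orbital $\varphi$ when the ramp lasts for many trap periods. For ramps much shorter than a trap period, as in Ref. [3], the natural approximation is to average the uniform result over the density profile.

## IV. Conclusions

The insensitivity of linear Feshbach ramps to microscopic details, observed in Ref. [3] by comparing approximations, has an exact counterpart for the complete many-body Hamiltonian. The probability of producing no molecule is given by Eq. (13) for all atom numbers and ramp speeds. This law determines the yield of three atoms, and with it the expansion $\eta=\Lambda-\Lambda^2+\dots$ and the molecule number statistics to the same order. These results hold for narrow and broad resonances alike.

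We have also located the limits of this universality. The remnant condensate fraction depends on the microscopic physics at second order in the density, and the molecule number does so at third order. Consequently no function of the Landau-Zener coefficient alone, including Eq. (2), is the exact efficiency in general. The value of $c_3$ at a broad resonance remains an open four-body problem.

## Appendix: Three- and four-body amplitudes

### 1. Energy representation

We measure energies in units of $\sqrt\beta$. Since $\psi(t)$ is bounded and analytic in the upper half plane, it has the representation $\psi(t)=\int_0^\infty ds\,e^{ist}\phi(s)$. For $s>0$ the Schrödinger equation becomes

$$
iM\phi'=(s+H_0+W+W^\dagger)\phi .
$$

Its $M=0$ component is algebraic and can be eliminated. On the sectors $M\ge1$, the vector $\xi=M^{1/2}\phi$ then obeys

$$
i\xi'=\Big[M^{-1/2}(s+H_0+W+W^\dagger)M^{-1/2}-W\Pi_0(s+H_0)^{-1}W^\dagger\Big]\xi . \tag{A1}
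$$

The generator is Hermitian. Stationary phase at $s=Mt$ shows that the final probabilities are $2\pi$ times the squared components of $\xi(\infty)$. To lowest order in $W$, $\xi(0)$ is parallel to $W\Psi$, and the total probability it carries is $\binom N2\lambda$. This normalisation suffices, since we calculate each effect at its lowest order.

We call the last term of Eq. (A1) an exchange step. The terms linear in $W$ are conversion steps.

In a periodic box with zero range coupling,

$$
W=g\sum_{\mathbf p,\mathbf p'}b^\dagger_{\mathbf p+\mathbf p'}a_{\mathbf p}a_{\mathbf p'},\qquad \lambda=4\pi g^2 .
$$

The usual ultraviolet divergence only shifts the resonance position and does not affect the yield. Put $\epsilon=k^2/k_\beta^2$. An atom of momentum $\mathbf k$ has energy $\epsilon/2$, and a molecule has energy $\epsilon/4$. By Eqs. (6) and (21), in a large box

$$
\lambda\sum_{\mathbf k}\;\longrightarrow\;2\gamma\int_0^\infty d\epsilon\,\sqrt\epsilon . \tag{A2}
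$$

Below we label normalised Fock states by their particle content.

### 2. Three atoms

The evolution starts in $b_0a_0$. One exchange step, through the state $a_{\mathbf k}a_{-\mathbf k}a_0$ of energy $\epsilon$, leads to $b_{\mathbf k}a_{-\mathbf k}$, of energy $3\epsilon/4$. Both matrix elements of $W$ equal $2g$. The probability of this final state is therefore

$$
3\lambda\,(4g^2)^2\left|\int_0^\infty\frac{e^{3i\epsilon x/4}}{x+\epsilon}\,dx\right|^2
=\frac{3\lambda^3}{\pi^2}\int_0^\infty du\;e^{-3\epsilon^2u/4}\,\frac{\ln(1+u^2)}u . \tag{A3}
$$

To obtain the second form, rotate $x$ onto the imaginary axis and convolve the two resulting Laplace integrals.

We sum Eq. (A3) over $\mathbf k$ with Eq. (A2). The $\epsilon$ integral gives $\frac12\Gamma(3/4)(3u/4)^{-3/4}$, and the remaining integral is

$$
\int_0^\infty u^{-7/4}\ln(1+u^2)\,du=\frac{4\pi}{3\sin(3\pi/8)} .
$$

Multiplication by the number of triples per atom, $N^2/6$, yields Eq. (22).

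### 3. Four atoms

The evolution starts in $A=b_0a_0^2$. For each pair $\pm\mathbf k$, the relevant open channel state is $a_{\mathbf k}a_{-\mathbf k}a_0^2$, of energy $\epsilon$. It couples to the three states in the table. These couple in turn to $D=b_0^2$ and $E=b_{\mathbf k}b_{-\mathbf k}$.

| State | Kinetic energy | Element of $W$ from $a_{\mathbf k}a_{-\mathbf k}a_0^2$ | Conversion element in Eq. (A1) |
|---|---|---|---|
| $A=b_0a_0^2$ | $0$ | $2g$ | $\sqrt2\,g$ to $D$ |
| $B=b_0a_{\mathbf k}a_{-\mathbf k}$ | $\epsilon$ | $\sqrt2\,g$ | $2g$ to $D$ |
| $C=(b_{\mathbf k}a_{-\mathbf k}+b_{-\mathbf k}a_{\mathbf k})a_0/\sqrt2$ | $3\epsilon/4$ | $4g$ | $2g$ to $E$ |

After subtracting a common energy $s$, the diagonal elements of Eq. (A1) for $D$ and $E$ are $-s/2$ and $-s/2+\epsilon/4$. The leading amplitude for two molecules is

$$
\mathcal A_D^{(1)}=-i\sqrt2\,g\int_0^\infty e^{-is^2/4}ds=-i\sqrt{2\pi}\,g\,e^{-i\pi/4}.
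$$

It gives $P_2=6\lambda\,|\mathcal A_D^{(1)}|^2=3\lambda^2$, in agreement with Eq. (23).

All paths that involve only molecules at rest are already contained in Eq. (23). A moving molecule first appears at order $g^2$, through the exchange step $A\to C$. There are then two ways to contribute to the transition probability at order $g^6$.

The first is the direct conversion $C\to E$. Its amplitude is $\mathcal A_E=16g^3I_1$, with

$$
I_1=\int_{0<x<s}dx\,ds\;\frac{e^{3i\epsilon x/4-i\epsilon s/2-is^2/4}}{x+\epsilon}. \tag{A4}
$$

The second is another exchange step to $A$ or $B$, followed by conversion to $D$. By momentum conservation, this step must again pass through $a_{\mathbf k}a_{-\mathbf k}a_0^2$. The two routes have equal weights, since $2g\cdot\sqrt2g=\sqrt2g\cdot2g$. Their sum is $\mathcal A_D^{(5)}=64\sqrt2\,i\,g^5I_2$, with

$$
I_2=\int_{0<x<y<s}dx\,dy\,ds\;
\frac{e^{-3i\epsilon(y-x)/4-is^2/4}\left[1+e^{-i\epsilon(s-y)}\right]}{(x+\epsilon)(y+\epsilon)}. \tag{A5}
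$$

In both integrals the Fresnel integration over $s$ is performed first. Every other path with a moving molecule contributes at higher order in $g$.

The change in the transition probability is

$$
|\mathcal A_E|^2+2\,{\rm Re}\left[\mathcal A_D^{(1)*}\mathcal A_D^{(5)}\right]=256\,g^6\,T(\epsilon),
$$

where

$$
T(\epsilon)=|I_1|^2-\sqrt\pi\;{\rm Re}\left(e^{i\pi/4}I_2\right). \tag{A6}
$$

Multiplying by $6\lambda$ and summing over the pairs $\pm\mathbf k$ gives Eq. (24). Equations (18) and (A2) then give the second term of Eq. (26).

For $\epsilon\to0$, each denominator in Eqs. (A4) and (A5) produces at most one logarithm. For $\epsilon\to\infty$, integration by parts in $x$ gives $I_1=O(\epsilon^{-2})$ and

$$
I_2=\frac{4}{3i\epsilon^3}\int_0^\infty s\,e^{-is^2/4}ds+O(\epsilon^{-4})
=-\frac{8}{3\epsilon^3}+O(\epsilon^{-4}).
$$

This establishes Eq. (25).

### 4. Background interactions

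To first order, the interaction energies of $a_0^4$, $A$ and $D$ are $6U_{\rm aa}/\mathcal V$, $(U_{\rm aa}+2U_{\rm am})/\mathcal V$ and $U_{\rm mm}/\mathcal V$. Measured from the first of these, they shift $D$ relative to $A$ in Eq. (A1) by $U/(2\mathcal V)$.

Collisions that change momenta have two effects at this order. They can lead to $E$, which does not interfere with the leading amplitude. They can also act within one associating pair, where they only correct the two-body value of $\lambda$.

The Fresnel integral in $\mathcal A_D^{(1)}$ therefore becomes

$$
\int_0^\infty e^{-is^2/4+iUs/(2\mathcal V)}ds=\sqrt\pi\,e^{-i\pi/4}+\frac U{\mathcal V}+O(U^2).
$$

Restoring $\beta$, we find that $P_2$ changes by $3\lambda^2\sqrt{2/(\pi\beta)}\;U/\mathcal V$. By Eq. (18), this adds $U/(\lambda\mathcal V\sqrt{8\pi\beta})$ to $c_3$. Since $\lambda\mathcal V=8\pi^2/(m^2R^*\beta)$, this is the last term of Eq. (26).
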